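\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\dd}{{\rm d}}
\newcommand{\hg}{\hat\gamma}

\begin{document}

\title{Logarithmic Corrections to Finite-Size Scaling\\
in the Two-Dimensional Driven Lattice Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In two dimensions the quartic coupling of the driven lattice gas is marginal at the interacting fixed point of Janssen, Schmittmann, Leung, and Cardy. We derive its renormalization-group flow to all orders in the drive, in terms of two universal constants. Galilean identities reduce the exponents of the logarithmic corrections to a single number $\hg$. The susceptibility behaves as $t^{-1}|\ln t|^{\hg}$, and at fixed $L_\|/L_\perp^3$ the critical transverse Binder parameter decays as $(\ln L_\perp)^{-(2-5\hg/3)}$. We also obtain the behavior of the correlation lengths, the magnetization, and the current. In an expansion in $\epsilon=4-d$ that keeps the coupling marginal, we show that it is marginally irrelevant, and a two-loop calculation gives $\hg=3/7+5\epsilon/3528+O(\epsilon^2)$. Extrapolation to two dimensions yields $\hg\approx0.43$ and a Binder exponent close to $9/7$. Published Monte Carlo data are compatible with these values.
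\end{abstract}

\section{Introduction}

Much of what is known about phase transitions in nonequilibrium stationary states comes from a few lattice models. A central one is the driven lattice gas (DLG) of Katz, Lebowitz, and Spohn \cite{KLS}, in which attracting particles hop with a bias along one axis. At half filling it has a continuous transition to a phase with a stripe parallel to the drive; see Ref.~\cite{SZ} for a review.

The field theory of this transition is due to Janssen and Schmittmann \cite{JS} and to Leung and Cardy \cite{LC} (JSLC). For $d<5$ the drive flows to an interacting fixed point, whose exponents are fixed by Galilean invariance. The quartic coupling $u$, which stabilizes the ordered phase, is irrelevant there with exponent $2(d-2)/3$. It is therefore marginal in $d=2$, where most simulations are done. Stationary \cite{Leung,Wang,CGGP} and dynamic \cite{DT,Basu} simulations support the JSLC power laws.

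The closest earlier work is that of Caracciolo, Gambassi, Gubinelli, and Pelissetto \cite{CGGP}. They computed the transverse finite-size-scaling (FSS) functions at $u=0$, verified them numerically, and showed that the transverse Binder parameter $g$ decays as $L_\perp^{-2(d-2)/3}$ for $2<d<5$. This gives no decay in $d=2$. There they measured an effective exponent $0.45(15)$, conjectured that the true decay is a power of $\ln L_\perp$, and left the effect of the marginal operator open. The decrease of $g$ was seen again in Ref.~\cite{Basu}. To our knowledge, neither the flow of $u$ nor any of the logarithmic exponents has been computed. The known $2/3$-power logarithmic superdiffusion \cite{BKS,CKM} concerns the noncritical system and a different fixed point.

The difficulty is that the fixed point is strongly coupled in $d=2$, while $u$ is far from marginal near $d=5$. We proceed in two steps. First, we apply a Galilean transformation to the theory with $u\neq0$ and obtain identities that hold to all orders in the drive. If $u$ is marginally irrelevant, they imply
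\begin{gather}
\chi\sim t^{-1}|\ln t|^{\hg},\qquad
m_0\sim|t|^{1/2}\big|\ln|t|\big|^{\hg},\label{res1}\\
\xi_\perp\sim t^{-1/2}|\ln t|^{1/2-2\hg/3},\qquad
\xi_\|\sim t^{-3/2}|\ln t|^{1/2-\hg/3},\label{res2}\\
g\sim(\ln L_\perp)^{-(2-5\hg/3)}\qquad
\text{at $t=0$ and fixed $L_\|/L_\perp^3$},\label{res3}
\end{gather}
with a single universal exponent $\hg$. Here $t$ is the reduced temperature and $m_0$ is the spontaneous magnetization. Second, we continue the model to $d=4-\epsilon$ in such a way that $u$ stays marginal. For small $\epsilon$ we find that $u$ is marginally irrelevant and that
\begin{equation}
\hg=\frac37+\frac{5}{3528}\,\epsilon+O(\epsilon^2).\label{res4}
\end{equation}
At $\epsilon=2$ the second term is less than $1\%$ of the first.

The treatment of a marginal scaling field follows Larkin and Khmel'nitskii \cite{LK} and Wegner and Riedel \cite{WR}. It was applied at an interacting fixed point in the four-state Potts model \cite{CNS,SS}. The use of Galilean invariance to exclude renormalizations comes from Refs.~\cite{FNS,JS,LC}.

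Our results are renormalization-group (RG) results, not theorems about the lattice model. Like the JSLC exponents, they presuppose that the JSLC fixed point persists down to $d=2$. The marginal irrelevance in $d=2$ and the value of $\hg$ rest on perturbative calculations; we have no nonperturbative proof of either.

Section~\ref{sec:def} defines the model and the observables. In Sec.~\ref{sec:flow} we derive the flow, and in Sec.~\ref{sec:eps} we evaluate its constants. Section~\ref{sec:logs} works out the critical behavior in infinite and finite volume, and Sec.~\ref{sec:data} compares it with existing data. We conclude in Sec.~\ref{sec:concl}. The loop calculations are given in Apps.~\ref{appA} and \ref{appB}.

\section{Definitions}\label{sec:def}

\subsection{The model}

Let $x$ be the direction of the drive and $y$ the transverse one. The JSLC equation for the coarse-grained spin density is
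\begin{equation}
\dot s=\partial_y^2\Big(\tau s-\kappa\,\partial_y^2s+\frac u6s^3\Big)
+\rho\,\partial_x^2s-\frac v2\,\partial_xs^2+\zeta .\label{model}
\end{equation}
The noise $\zeta$ is Gaussian with covariance $-2\partial_y^2\delta$, where $\delta$ is the space-time delta function. We take $\kappa,\rho,u>0$ and orient the $x$ axis so that $v>0$. Transverse momenta are cut off at $\Lambda$. The equation is invariant under $y\to-y$ and under
\begin{equation}
{\cal C}:\quad s\to-s,\qquad x\to-x .
\end{equation}

For any length $b$, let us measure
\begin{equation}
y\ \text{in units of}\ b,\quad
x\ \text{in units of}\ \frac{v^{2/3}b^3}{\kappa},\quad
s\ \text{in units of}\ \frac{1}{v^{1/3}b},\label{units}
\end{equation}
and time in units of $b^4/\kappa$. This leaves the noise unchanged, sets $\kappa=v=1$, and replaces $\tau$ by $\tau b^2/\kappa$ and $u$ by
\begin{equation}
\lambda\equiv\frac{u}{\kappa\,v^{2/3}} .\label{lambda}
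\end{equation}
The coupling $\lambda$ does not depend on $b$, which expresses its marginality.

We use the following result of Refs.~\cite{JS,LC}. For $u=0$, the field $s$, the time scale, and the parameters $\tau,\kappa,v$ are not renormalized. Only $\rho$ flows, and its value in the units (\ref{units}) tends to an infrared-stable fixed point. This holds to all orders in $5-d$. Our standing assumption is that this fixed point exists in $d=2$, and that its relevant and marginal perturbations are those found by power counting with Eq.~(\ref{units}).

\subsection{Observables}

In a periodic box $L_\|\times L_\perp$ at half filling we use the observables of Ref.~\cite{CGGP}. Let $\tilde G(k_x,k_y)$ be the static structure factor, let $q_n=2\pi n/L_\perp$, and let $\psi$ be the Fourier mode of $s$ with momentum $(0,q_1)$. Then
\begin{equation}
\chi_L=\tilde G(0,q_1),\qquad
\xi_L^2=\frac{\tilde G(0,q_1)/\tilde G(0,q_3)-1}{q_3^2-q_1^2},\qquad
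g=2-\frac{\langle|\psi|^4\rangle}{\langle|\psi|^2\rangle^2}.
\end{equation}

In infinite volume, for $t=1-\beta/\beta_c>0$, we set $\chi=\tilde G(0,k_y\to0)$. We define $1/\xi_\perp$ as the half width of $\tilde G(0,k_y)$, and $1/\xi_\|$ as the half width in $k_x$ of $\tilde G(k_x,1/\xi_\perp)$. For $t<0$ the coexisting phases have $\langle s\rangle=\pm m_0$.

Finally, in the homogeneous stationary state with $\langle s\rangle=m$ we define the chemical potential and the current,
\begin{equation}
\mu(m)=\Big\langle\tau s+\frac u6s^3\Big\rangle,\qquad
J(m)=\frac v2\langle s^2\rangle .\label{muJ}
\end{equation}
Primes on $\mu$ and $J$ denote derivatives with respect to $m$ at $m=0$.

\section{Field-theory description of the marginal operator}\label{sec:flow}

\subsection{Form of the flow}

Let $\tilde s$ be the response field. By Eq.~(\ref{units}), the dimensions of $\partial_y$, $\partial_x$, the frequency, $s$, and $\tilde s$ are $1$, $3$, $4$, $1$, and $3$. A term of the dynamic functional is relevant or marginal if its dimension is at most $8$.

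Each external $\tilde s$ leg of a one-particle irreducible loop diagram appears as $\partial_x\tilde s$, of dimension $6$, or as $\partial_y^2\tilde s$, of dimension $5$. Terms with two such legs are thus irrelevant. The two symmetries leave only
\begin{equation}
\partial_x\tilde s\times\{1,\ s^2\},\qquad
\partial_y^2\tilde s\times\{s,\ \partial_y^2s,\ s^3\}.\label{list}
\end{equation}
Hence the field, the time scale, and the noise remain unrenormalized for $u\ne0$. Since $\mu$ and $J$ determine the currents in the continuity equation for $s$, they need no multiplicative renormalization either. The first entry of (\ref{list}) is an additive constant $j$ in the current. It drops out of the dynamics but contributes to $J$.

Now lower the cutoff to $\Lambda e^{-\ell}$, without rescaling, and measure $\tau$ from its critical value. Once the irrelevant couplings have relaxed, the theory is specified by $\tau_\ell,\kappa_\ell,v_\ell,u_\ell$. The flow must be covariant under changes of units, so in the usual normal form \cite{WR} it reads
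\begin{equation}
\frac{\dd\ln X_\ell}{\dd\ell}=\gamma_X(\lambda_\ell)\quad(X=\tau,\kappa,v,u),
\qquad
\frac{\dd j_\ell}{\dd\ell}=\frac{v_\ell^{1/3}\tau_\ell}{\kappa_\ell}\,h(\lambda_\ell).
\label{general}
\end{equation}
We have omitted from $j$ a $\tau$-independent part, which sums to the critical current $J_c$. The leading coefficients of these functions can be read from the terms linear in $\ln\Lambda$ in the expansion of physical quantities in powers of $u$. We carry out this expansion at arbitrary $v$.

\subsection{Galilean identities}

Write $s=m+\phi$ and go to the frame moving along $x$ with velocity $vm$. The cutoff, the noise distribution, and equal-time averages are unaffected. The field $\phi$ has zero mean and obeys
\begin{equation}
\dot\phi=\partial_y^2\Big[\Big(\tau+\frac{um^2}{2}\Big)\phi-\kappa\,\partial_y^2\phi
+\frac{um}{2}\phi^2+\frac u6\phi^3\Big]
+\rho\,\partial_x^2\phi-\frac v2\partial_x\phi^2+\zeta .\label{shift}
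\end{equation}
Thus $m$ enters only through $um^2$ and $um$. The transformation ${\cal C}$ reverses the sign of the coupling $um$ and changes nothing else. Therefore $\langle\phi^2\rangle$ is even in this coupling and $\langle\phi^3\rangle$ is odd.

Let $\Phi(\tau)$ be the exact variance $\langle s^2\rangle$ at $u=m=0$. For $\tau>0$ we obtain
\begin{align}
\langle\phi^2\rangle&=\Phi+\tfrac12um^2\,\partial_\tau\Phi+u\,\Phi_1+O(u^2),\\
\langle\phi^3\rangle&=um\,\Phi_2+O(u^2),
\end{align}
where $\Phi_1$ and $\Phi_2$ do not depend on $m$. We insert these expressions in Eq.~(\ref{muJ}), using $\langle s^2\rangle=m^2+\langle\phi^2\rangle$ and $\langle s^3\rangle=m^3+3m\langle\phi^2\rangle+\langle\phi^3\rangle$. The result is
\begin{align}
\partial_\tau\mu'&=1+\tfrac12u\,\partial_\tau\Phi+O(u^2),\label{W1}\\
\mu'''/u&=1+\tfrac32u\,\partial_\tau\Phi+O(u^2),\label{W2}\\
J''/v&=1+\tfrac12u\,\partial_\tau\Phi+O(u^2),\label{W3}\\
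\partial_\tau J(0)&=\tfrac12v\,\partial_\tau\Phi+O(u).\label{W4}
\end{align}
The unknown functions $\Phi_1$ and $\Phi_2$ have dropped out. The factors $1/2$ and $3/2$ are the familiar one-loop factors of the theory with $v=0$ (see, e.g., Ref.~\cite{Viab}). Here they hold to all orders in $v$.

It remains to find the singularity of $\Phi$. At $u=0$ the operator $s^2$ is proportional to the current, so it has dimension exactly $2$. Its additive renormalization is therefore at most linear in $\tau$, and $\partial_\tau^2\Phi$ is independent of the cutoff in the scaling limit. Equation~(\ref{units}) with $b^2=\kappa/\tau$ then gives
\begin{equation}
\partial_\tau^2\Phi\simeq\frac{c_1}{\kappa v^{2/3}\,\tau},\qquad
\partial_\tau\Phi=-\frac{2c_1}{\kappa v^{2/3}}\,
\ln\big(\Lambda\sqrt{\kappa/\tau}\big)+O(1)\label{c1}
\end{equation}
as $\tau\to0$, where $c_1$ is a universal number.

On the RG side, we stop the flow at $\ell=\ln(\Lambda\sqrt{\kappa/\tau})$, where no large logarithm is left. Up to nonlogarithmic terms, the left-hand sides of Eqs.~(\ref{W1})--(\ref{W4}) are then $\tau_\ell/\tau$, $u_\ell/u$, $v_\ell/v$, and $j_\ell/\tau$. Comparing the terms linear in $\ell$, we find at leading order
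\begin{equation}
\gamma_\tau=\gamma_v=-c_1\lambda,\qquad\gamma_u=-3c_1\lambda,\qquad h=-c_1 .
\label{gammas}
\end{equation}

\subsection{The transverse stiffness}

At a Gaussian fixed point $\kappa$ is renormalized only at order $u^2$. Here it is renormalized at order $u$, because a transverse density profile shears the fluctuations and changes their third moment.

Apply a static force that maintains $\langle s\rangle=\delta m\,e^{iqy}$, and average Eq.~(\ref{model}). All $x$ derivatives vanish. The inverse static response is therefore
\begin{equation}
q^2\Big[\tau+\kappa q^2+\frac u6\Pi(q)+O(u^2)\Big],\qquad
\Pi(q)\equiv e^{-iqy}\,\frac{\partial\langle s^3\rangle}{\partial\,\delta m}
\bigg|_{u=\delta m=0}.
\end{equation}
The operators $s^3$ and $\partial_y^2s$ have the same symmetry and the same dimension. Their mixing is triangular, so it produces a single logarithm. By Eq.~(\ref{units}), at $\tau=0$,
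\begin{equation}
\Pi(q)-\Pi(0)=-6c_2\,v^{-2/3}q^2\ln(\Lambda/q)+O(q^2),\label{c2}
\end{equation}
with a second universal number $c_2$. Thus $\gamma_\kappa=-c_2\lambda+O(\lambda^2)$.

\subsection{Solution of the flow}

Equation~(\ref{lambda}) gives $\dd\ln\lambda/\dd\ell=\gamma_u-\frac23\gamma_v-\gamma_\kappa$, that is,
\begin{equation}
\frac{\dd\lambda}{\dd\ell}=-B\lambda^2+O(\lambda^3),\qquad
B=\frac73c_1-c_2 .\label{beta}
\end{equation}
If $B>0$, the coupling is marginally irrelevant. For any system in the basin of the fixed point we then have
\begin{equation}
\lambda_\ell\simeq\frac1{B\ell},\quad
\tau_\ell\propto t\,\ell^{-\hg},\quad
v_\ell\propto\ell^{-\hg},\quad
u_\ell\propto\ell^{-3\hg},\quad
\kappa_\ell\propto\ell^{-\hat\eta},\label{running}
\end{equation}
with relative corrections of order $\ln\ell/\ell$. The exponents are
\begin{equation}
\hg=\frac{c_1}{B}=\frac{3}{7-3c_2/c_1},\qquad
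\hat\eta=\frac{c_2}{B}=\frac73\hg-1 .\label{hats}
\end{equation}
If $v$ and $\kappa$ did not flow, we would recover the Larkin--Khmel'nitskii value $\hg=1/3$. The flow of the drive changes it to $3/7$, and the flow of the stiffness adds the term $c_2/c_1$.

\section{Expansion about four dimensions}\label{sec:eps}

The constants $c_1$ and $c_2$ are properties of the $u=0$ fixed point. To compute them, we need a family of models in which this fixed point becomes weakly coupled while $u$ stays marginal. We take $3-\epsilon$ transverse dimensions and the transverse mobility $M=(-\nabla_\perp^2)^{\epsilon/2}$:
\begin{equation}
\dot s=-M\Big(\tau s-\kappa\nabla_\perp^2s+\frac u6s^3\Big)
+\rho\,\partial_x^2s-\frac v2\partial_xs^2+\zeta,\qquad
\langle\zeta\zeta\rangle=2M\delta .\label{family}
\end{equation}
For $\epsilon=2$ this is Eq.~(\ref{model}). For $\epsilon=0$ and $\tau=u=0$ it is the equation of Hwa and Kardar \cite{HK} at its upper critical dimension. The use of a fractional power to create a small parameter is borrowed from long-range models \cite{FMN}.

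The rescaling (\ref{units}) still applies, with $v^{2/3}b^{1+\epsilon}/\kappa$ as the unit of $x$ and $b^{2+\epsilon}/\kappa$ as the unit of time. The unit of $s$ and the coupling $\lambda$ are unchanged. So is the list (\ref{list}), with $M\tilde s$ in place of $\partial_y^2\tilde s$.\footnote{For small $\epsilon$, the products of $M\tilde s$ with $\dot s$, $M\tilde s$, $\partial_xs^2$, and $\partial_x^2s$ are only weakly irrelevant, with exponents $\epsilon$, $\epsilon$, $\epsilon$, and $2\epsilon$. These exponents receive no corrections, since $s$, $\tilde s$, and $s^2$ have no anomalous dimension. Throughout, the long-distance limit is taken at fixed $\epsilon>0$.} Equations~(\ref{W1})--(\ref{hats}) therefore hold for all $0<\epsilon\le2$.

We set $\kappa=1$. At the running cutoff $p$, the loop-expansion parameter is
\begin{equation}
w=\frac{v^2}{(4\pi)^2\rho^{3/2}}\,p^{-3\epsilon/2}.
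\end{equation}
The one-loop calculation of App.~\ref{appA} gives the stable fixed point $w_*=4\epsilon/3+O(\epsilon^2)$ and
\begin{equation}
c_1=(4\pi)^{-4/3}\,w_*^{1/3}\,[1+O(\epsilon)].\label{c1eps}
\end{equation}
The momentum dependence of $\Pi$ starts at two loops. In App.~\ref{appB} we find, for $\epsilon=0$,
\begin{equation}
\Pi(q)-\Pi(0)=-\frac{5}{144}\,\frac{v^2}{(4\pi)^4\rho^2}\,q^2\ln(\Lambda/q)+O(q^2).
\label{Pi2}
\end{equation}
Comparison with Eq.~(\ref{c2}) at the fixed point gives
\begin{equation}
c_2=\frac5{864}\,(4\pi)^{-4/3}\,w_*^{4/3}\,[1+O(\epsilon)],\qquad
\frac{c_2}{c_1}=\frac{5}{648}\,\epsilon+O(\epsilon^2).\label{ratio}
\end{equation}
Hence $B>0$ for small $\epsilon$. Inserting Eq.~(\ref{ratio}) in Eq.~(\ref{hats}), we obtain Eq.~(\ref{res4}) and $\hat\eta=5\epsilon/1512+O(\epsilon^2)$. In particular $c_2$ does not vanish identically, so there is no reason to expect $3/7$ to be exact.

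For $B$ to remain positive at $\epsilon=2$, it is enough that $c_1>0$ and $c_2/c_1<7/3$. Equation~(\ref{ratio}) extrapolates to $c_2/c_1\approx0.015$, two orders of magnitude below this threshold. As a check on $c_1$, in App.~\ref{appA} we solve the one-loop flow without expanding in $\epsilon$. The result is positive for every $\epsilon$ and equals $0.065$ in $d=2$. In what follows we take $c_1>0$ and $B>0$ in $d=2$.

\section{Logarithmic corrections}\label{sec:logs}

\subsection{Infinite volume}

We stop the flow when $|\tau_\ell|=\kappa_\ell\Lambda^2e^{-2\ell}$, so that $\ell\simeq\frac12\big|\ln|t|\big|$, and expand in $\lambda_\ell$. At $u=0$ the modes with $k_x=0$ obey a closed linear equation, so their structure factor is $1/(\tau_\ell+\kappa_\ell k_y^2)$. The longitudinal scale is fixed by Eq.~(\ref{units}). For $t>0$, up to relative corrections $O(\lambda_\ell)$, we get
\begin{equation}
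\chi=\frac1{\tau_\ell},\qquad
\xi_\perp^2=\frac{\kappa_\ell}{\tau_\ell},\qquad
\xi_\|={\rm const}\times\frac{v_\ell^{2/3}}{\kappa_\ell}\,\xi_\perp^3 .\label{bulk}
\end{equation}
To the same accuracy,
\begin{equation}
\mu=\tau_\ell m+\frac{u_\ell}{6}m^3,\qquad
J=J_c+j_\ell+\frac{v_\ell}{2}m^2 .\label{eos}
\end{equation}
These two formulas also hold in the ordered phases, although $m_0$ is of order $\lambda_\ell^{-1/2}$ in the units (\ref{units}). Indeed, in Eq.~(\ref{shift}) the mass is then positive and of order one, and the two transverse couplings are of order $\lambda_\ell^{1/2}$ and $\lambda_\ell$.

In a stationary stripe there is no transverse current, so the two phases have the same $\mu$. They are exchanged by ${\cal C}$, which reverses the sign of $\mu$. Thus $\mu(m_0)=0$ and
\begin{equation}
m_0^2=6|\tau_\ell|/u_\ell .\label{m0}
\end{equation}
Equations~(\ref{running}), (\ref{bulk}), and (\ref{m0}) give Eqs.~(\ref{res1}) and (\ref{res2}). In particular,
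\begin{equation}
\xi_\|\sim\xi_\perp^3\,(\ln\xi_\perp)^{-\hat\Delta},\qquad
\hat\Delta=\frac23\hg-\hat\eta=1-\frac53\hg .\label{Delta}
\end{equation}
At $t=0$ we stop the flow at $\ell=\ln(\Lambda/q)$ and find $\tilde G(0,q)\sim q^{-2}|\ln q|^{\hat\eta}$. The exponents are collected in Table~\ref{tab:exp}.

We next consider the current at half filling. By Eqs.~(\ref{general}) and (\ref{gammas}), at leading order
\begin{equation}
\frac{\dd j_\ell}{\dd\ell}=-c_1\lambda_\ell\,\frac{v_\ell\tau_\ell}{u_\ell}
=-\frac{\dd}{\dd\ell}\,\frac{v_\ell\tau_\ell}{u_\ell}.
\end{equation}
Since $v_\ell\tau_\ell/u_\ell\propto t\,\ell^{\hg}$ dominates the integration constant, which is $O(t)$, we have $j_\ell\simeq-v_\ell\tau_\ell/u_\ell$. For $t<0$, the term $v_\ell m_0^2/2$ adds $-3v_\ell\tau_\ell/u_\ell$. Therefore
\begin{equation}
|J-J_c|\sim|t|\,\big|\ln|t|\big|^{\hg},\qquad
J''\sim|\ln t|^{-\hg}\quad(t>0).
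\end{equation}
The temperature derivative of the current diverges at the transition, and the curvature of the current--density relation vanishes there. As $t\to0^+$ we also obtain three relations that do not depend on the value of $\hg$:
\begin{equation}
\frac{J(-t)-J_c}{J(t)-J_c}\to-4,\qquad
\frac{J(t)-J_c}{J''(t)\,m_0(-t)^2}\to-\frac16,\qquad
t\,\chi\,J''\to{\rm const}.\label{universal}
\end{equation}
In this equation the arguments are reduced temperatures.

\begin{table}[t]
\centering
\begin{tabular}{llcc}
\hline
Quantity & Power of the logarithm & $O(\epsilon^0)$ & $O(\epsilon)$, at $\epsilon=2$\\
\hline
$\chi$, $m_0$, $J-J_c$ & $\hg$ & $3/7$ & $0.431$\\
$\xi_\perp$ & $1/2-2\hg/3$ & $3/14$ & $0.212$\\
$\xi_\|$ & $1/2-\hg/3$ & $5/14$ & $0.356$\\
$\tilde G(0,q)$ at $t=0$ & $7\hg/3-1$ & $0$ & $0.007$\\
$\xi_\perp^3/\xi_\|$ & $1-5\hg/3$ & $2/7$ & $0.281$\\
$1/g$ at fixed $L_\|/L_\perp^3$ & $2-5\hg/3$ & $9/7$ & $1.281$\\
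\hline
\end{tabular}
\caption{Exponents of the multiplicative logarithms. The second column does not rely on the $\epsilon$ expansion.}
\label{tab:exp}
\end{table}

\subsection{Finite-size scaling}

In a finite box we stop the flow at $\ell=\ln(\Lambda L_\perp)$ and use the units (\ref{units}) with $b=L_\perp$. Dimensionless observables then depend on $\lambda_\ell$ and on
\begin{align}
r&=\frac{\tau_\ell L_\perp^2}{\kappa_\ell}\propto
tL_\perp^2\,(\ln L_\perp)^{-(1-4\hg/3)},\label{r}\\
\Sigma&=\frac{\kappa_\ell L_\|}{v_\ell^{2/3}L_\perp^3}\propto
\frac{L_\|}{L_\perp^3}\,(\ln L_\perp)^{\hat\Delta}.\label{Sigma}
\end{align}
As noted in Ref.~\cite{CGGP}, the absence of a zero mode makes the expansion in the quartic coupling regular for $r>-4\pi^2$. The transverse modes are Gaussian at $\lambda=0$, and the rescaled box has area $\Sigma$. Hence
\begin{align}
\tilde G(0,q_n)^{-1}&=\frac{\kappa_\ell}{L_\perp^2}\,
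\big[4\pi^2n^2+r+O(\lambda_\ell)\big],\label{GL}\\
g&=\frac{\lambda_\ell}{\Sigma}\;
\frac{{\cal G}(r,\Sigma)+O(\lambda_\ell)}{(4\pi^2+r)^2}.\label{gL}
\end{align}
Here ${\cal G}$ is the universal ratio between the $O(\lambda)$ connected four-point function and its tree-level value. That ${\cal G}(0,\Sigma)\neq0$ was checked perturbatively in Ref.~\cite{CGGP}.

Equation~(\ref{Sigma}) shows that the effective shape of the box stays fixed if
\begin{equation}
L_\|\propto L_\perp^3\,(\ln L_\perp)^{-\hat\Delta}.\label{shape}
\end{equation}
Along such a sequence of boxes,
\begin{equation}
g(\beta_c)\simeq\frac{{\cal G}(0,\Sigma)}{(2\pi)^4B\,\Sigma}\;\frac1{\ln L_\perp}.
\label{gshape}
\end{equation}

The simulations of Ref.~\cite{CGGP} keep $L_\|/L_\perp^3$ fixed instead. Since $\hat\Delta\approx0.28$ is positive, $\Sigma$ grows and the system drifts toward an infinite strip. We assume, as is usual in FSS, that the two- and four-point functions have finite limits on the strip. Then $g$ is proportional to $\lambda_\ell/\Sigma$:
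\begin{equation}
g(\beta_c)\simeq\frac{{\cal G}(0,\infty)}{(2\pi)^4}\,
\frac{L_\perp^3}{L_\|}\,\frac{u_\ell}{\kappa_\ell^2}
\propto(\ln L_\perp)^{-1-\hat\Delta}.
\end{equation}
This is Eq.~(\ref{res3}). An accidental zero of ${\cal G}(0,\infty)$ would only make the decay faster.

Finally, compare the boxes $(L_\|,L_\perp)$ and $(\alpha^3L_\|,\alpha L_\perp)$ at the same temperature. Their running parameters differ by relative amounts $O(\lambda_\ell)$, so $r$ is multiplied by $\alpha^2[1+O(\lambda_\ell)]$. By Eq.~(\ref{GL}), the ratio $z=\xi_L/L_\perp$ satisfies $z^{-2}=4\pi^2+r+O(\lambda_\ell)$. Eliminating $r$, we find that both $\xi_{\alpha L}^2/\xi_L^2$ and $\chi_{\alpha L}/\chi_L$ are equal to
\begin{equation}
\frac{1}{1-(1-\alpha^{-2})(2\pi z)^2}+O\Big(\frac1{\ln L_\perp}\Big).\label{step}
\end{equation}
The first term is the Gaussian FSS function of Ref.~\cite{CGGP}. The multiplicative logarithms cancel in these ratios, which explains why that test succeeded without them.

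\section{Comparison with published numerical data}\label{sec:data}

We have performed no simulations. The numbers below follow by elementary arithmetic from the results of Ref.~\cite{CGGP}.

Equation~(\ref{res3}) corresponds to an effective exponent
\begin{equation}
-\frac{\dd\ln g}{\dd\ln L_\perp}\approx\frac{1.28}{\ln(L_\perp/L_0)},
\end{equation}
where $L_0$ is nonuniversal. With $L_0$ equal to one lattice spacing, it ranges from $0.46$ to $0.33$ for $16\le L_\perp\le48$. The measured value is $0.45(15)$.

By Eq.~(\ref{GL}), the ratio $\xi_L^2/\chi_L$ measures $\kappa_\ell$, which should be almost constant because $\hat\eta$ is small. At $\beta=0.312$ this ratio goes from $0.2711$ to $0.2748$ between $L_\perp=16$ and $48$, while $g$ falls from $0.439$ to $0.214$. The residual drift is opposite in sign to the predicted one. It is small enough to be due to subleading terms, so these data do not determine $\hat\eta$.

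Equation~(\ref{res2}) predicts that
\begin{equation}
R=t\,\xi_\perp^2\,|\ln t|^{-0.425}
\end{equation}
tends to a constant. Table~\ref{tab:data} gives $R$ for the published estimate $\beta_c=0.312694(18)$. Between $\beta=0.30$ and $0.31$ the product $t\xi_\perp^2$ grows by almost $20\%$, while $R$ stays within $1\%$ of $0.333$.

Closer to the transition $R$ decreases. These points are sensitive to $\beta_c$, which was fitted assuming a pure power law. The last column uses $\beta_c=0.31277$, chosen to remove the trend. This value is compatible with the estimate $0.312696(88)$ obtained in Ref.~\cite{CGGP} with $\nu_\perp$ left free. With it, $R$ is constant within about $2\%$ for all $\beta\ge0.30$.

These comparisons show compatibility only. Analytic corrections could mimic the logarithm over this range, and the data cannot distinguish $3/7$ from $1/3$.

\begin{table}[t]
\centering
\begin{tabular}{llccc}
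\hline
$\beta$ & $\xi_\perp$ & $t\xi_\perp^2$ & $R$ & $R$ for $\beta_c=0.31277$\\
\hline
0.28 & 2.0603(39) & 0.444 & 0.314 & 0.315\\
0.29 & 2.5850(50) & 0.485 & 0.322 & 0.323\\
0.30 & 3.6702(52) & 0.547 & 0.333 & 0.336\\
0.3025 & 4.1668(88) & 0.566 & 0.335 & 0.338\\
0.305 & 4.8474(92) & 0.578 & 0.331 & 0.335\\
0.3075 & 6.040(20) & 0.606 & 0.333 & 0.338\\
0.31 & 8.673(34) & 0.648 & 0.334 & 0.344\\
0.3105 & 9.654(54) & 0.654 & 0.331 & 0.343\\
0.311 & 10.866(45) & 0.640 & 0.317 & 0.332\\
0.31125 & 11.97(11) & 0.662 & 0.324 & 0.342\\
0.3115 & 13.07(10) & 0.652 & 0.314 & 0.336\\
0.31175 & 14.81(16) & 0.662 & 0.314 & 0.341\\
0.312 & 17.00(16) & 0.641 & 0.297 & 0.332\\
\hline
\end{tabular}
\caption{Infinite-volume correlation lengths from Ref.~\cite{CGGP}, extrapolated there with the Gaussian FSS function. The third and fourth columns use $\beta_c=0.312694$.}
\label{tab:data}
\end{table}

\section{Conclusions}\label{sec:concl}

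We have derived the leading flow of the marginal operator of the two-dimensional DLG to all orders in the drive. The temperature, the drive, and the quartic coupling are renormalized in the ratio $1:1:3$. This reduces the logarithmic exponents to one number and gives the parameter-free relations (\ref{universal}). The logarithmic decay of the Binder parameter conjectured in Ref.~\cite{CGGP} follows from the field theory, with exponent $2-5\hg/3\approx1.28$.

The sign of $B$ and the value of $\hg$ are controlled for small $\epsilon$ and extrapolated to $d=2$. They could be checked directly by measuring $c_1$ and $c_2$ through Eqs.~(\ref{c1}) and (\ref{c2}). This requires only the $u=0$ equation, whose critical point $\tau=0$ is known exactly.

Two consequences matter for future simulations. The usual sequence $L_\|\propto L_\perp^3$ does not keep the effective shape fixed, and should be replaced by Eq.~(\ref{shape}). Also, estimates of $\beta_c$ from pure power laws carry a systematic error that may exceed the statistical one.

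\appendix

\section{One-loop calculation of $c_1$}\label{appA}

We consider Eq.~(\ref{family}) with $u=0$ and $\kappa=1$. The free relaxation rate and structure factor are
\begin{equation}
\omega_p=p_\perp^\epsilon(\tau+p_\perp^2)+\rho p_x^2,\qquad
S(p)=p_\perp^\epsilon/\omega_p .
\end{equation}
We write $\int_p=\int\dd^dp/(2\pi)^d$. At zero frequency and $k_\perp=0$, the one-loop correction to the relaxation rate is
\begin{equation}
v^2k_x\int_p\frac{(k_x-p_x)S(p)}{\omega_p+\omega_{k-p}}
\simeq v^2k_x^2\int_p\frac{p_\perp^\epsilon}{2\omega_p^2}
\Big(1-\frac{\rho p_x^2}{\omega_p}\Big).
\end{equation}
We integrate over all $p_x$ and over a shell in $p\equiv|p_\perp|$. The transverse measure is $Kp^{2-\epsilon}\dd p$, with $K=1/(2\pi^2)$ for $\epsilon=0$ and $K=1/\pi$ for $\epsilon=2$. This gives
\begin{equation}
-\frac{\dd\rho}{\dd p}=\frac{3Kv^2}{32\,\rho^{1/2}}\,
\frac{p^{2-3\epsilon/2}}{(\tau+p^2)^{3/2}} .\label{rhoflow}
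\end{equation}
For $\epsilon=2$ and $p^2\ll\tau$, Eq.~(\ref{rhoflow}) reproduces the law $\rho\sim|\ln p|^{2/3}$ of Ref.~\cite{BKS}. For $\tau=0$ and small $\epsilon$ it reads
\begin{equation}
\frac{\dd w}{\dd\ell}=\frac32\,w\Big(\epsilon-\frac34w\Big),
\end{equation}
so that $w_*=4\epsilon/3$. In the scaling regime, for $p^2\gg\tau$, the solution is
\begin{equation}
\rho(p)^{3/2}=\frac{3Kv^2}{32\,\epsilon}\,p^{-3\epsilon/2}
\Big[1-\frac{9\epsilon}{2(4+3\epsilon)}\,\frac{\tau}{p^2}+\dots\Big].
\end{equation}
Summing the variances of the shells, we obtain
\begin{equation}
\Phi=\frac K2\int\frac{p^{2-\epsilon/2}\,\dd p}{\sqrt{(\tau+p^2)\rho(p)}}
=\frac K2\Big(\frac{32\,\epsilon}{3Kv^2}\Big)^{1/3}
\int p\,\dd p\,\Big[1-\frac{2}{4+3\epsilon}\,\frac{\tau}{p^2}+\dots\Big].
\end{equation}
The second term in brackets produces the logarithm in Eq.~(\ref{c1}), with
\begin{equation}
c_1^{\rm 1\,loop}=\frac1{4+3\epsilon}\Big(\frac{4\epsilon K^2}{3}\Big)^{1/3}.
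\end{equation}
Higher loops are of relative order $w_*$. The formula is therefore exact as $\epsilon\to0$, where it reduces to Eq.~(\ref{c1eps}). At finite $\epsilon$ it is an approximation, and at $\epsilon=2$ it gives $0.065$.

\section{Two-loop calculation of $c_2$}\label{appB}

We set $\epsilon=\tau=u=0$ and $\kappa=\rho=1$, so that $d=4$ and $S(k)=1/k^2$. Let $y$ be one of the transverse directions, and let $q$ also denote the vector of length $q$ along $y$. In the background $m(y)=\delta m\,e^{iqy}$, the fluctuation $\phi=s-m$ obeys
\begin{equation}
\dot\phi=\nabla^2\phi-v\,m(y)\,\partial_x\phi-\frac v2\partial_x\phi^2+\zeta .
\end{equation}
We have $\Pi(q)=3\Phi+W(q)$, where $W$ is the linear response of $\langle\phi^3\rangle$. We compute $W$ to order $v^2$ from the stationarity of the equal-time moments.

Define $S_i=S(k_i)$ and
\begin{equation}
Q=k_1^2+k_2^2+k_3^2,\qquad
N=k_{1x}S_2S_3+k_{2x}S_3S_1+k_{3x}S_1S_2 .
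\end{equation}
At order $v$, the response of $\langle\phi_k\phi_{q-k}\rangle$ and the unperturbed three-point function are
\begin{equation}
P(k)=-ivk_x\,\frac{S(k-q)-S(k)}{k^2+(k-q)^2},\qquad
T_0(k_1,k_2,k_3)=-iv\,\frac NQ .
\end{equation}
At order $v^2$, the response of the three-point function, for $k_1+k_2+k_3=q$, is
\begin{equation}
T_1=-\frac{iv}{Q}\sum_{\rm cyclic}k_{1x}
\big[T_0(k_1-q,k_2,k_3)+P(k_2)S_3+P(k_3)S_2\big].
\end{equation}
We integrate over the momenta and shift $k_1$ by $q$ in the first term. This gives $W=W_a+W_b$, with
\begin{align}
W_a&=-3v^2\int_{\sum k_i=0}\frac{k_{1x}\,N}{Q\,(Q+2k_{1y}q+q^2)},\\
W_b&=-6v^2\int_{\sum k_i=q}\frac{k_{1x}k_{2x}S_3}{Q}\;
\frac{S(k_2-q)-S(k_2)}{k_2^2+(k_2-q)^2}.
\end{align}
Both vanish at $q=0$. For $W_a$ this follows by symmetrizing and using $\sum_ik_{ix}=0$.

The only possible subdivergence left is the integral over $k_3$ at fixed $k_2$ in $W_b$, which contains a term $k_{2x}\ln\Lambda$. It does not contribute, because $k_xP(k)$ is odd under $k\to q-k$. The logarithm can thus be extracted by expanding the integrands to order $q^2$.

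In $W_a$, the term $-q^2/Q^2$ in the expansion of the second denominator drops out by the same symmetrization. In $W_b$ we shift both $k_1$ and $k_2$ by $q/2$. The last fraction becomes $qk_{2y}/k_2^6+O(q^3)$, and $Q$ becomes $Q-qk_{3y}+O(q^2)$. Terms linear in $q$ vanish by parity. Therefore
\begin{equation}
W\simeq-v^2q^2\,(12I_a+6I_b),\label{WI}
\end{equation}
where, after a relabeling of the momenta in $I_a$, and with $\sum_ik_i=0$,
\begin{equation}
I_a=\int\frac{k_{1x}\sum_ik_{ix}k_{iy}^2}{Q^4\,k_2^2\,k_3^2},\qquad
I_b=\int\frac{k_{1x}k_{2x}k_{2y}k_{3y}}{Q^2\,k_2^6\,k_3^2}.
\end{equation}

We now introduce Schwinger parameters. The weight is $\exp(-\sum_i\alpha_ik_i^2)$, with $(\alpha_1,\alpha_2,\alpha_3)=\alpha\,(1,X,Y)$ and $X,Y\ge1$. Its momentum integral is $(4\pi)^{-4}D^{-2}$, where $D=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1$. Different Cartesian components are independent, and each has covariances
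\begin{equation}
\langle k_1k_1\rangle=\frac{\alpha_2+\alpha_3}{2D},\qquad
\langle k_1k_2\rangle=-\frac{\alpha_3}{2D},
\end{equation}
and their permutations. The overall scale contributes $\int\dd\alpha/\alpha=2\ln(\Lambda/q)$. With ${\cal L}=2(4\pi)^{-4}\ln(\Lambda/q)$ we obtain
\begin{align}
I_a&=\frac{{\cal L}}{24}\int_1^\infty\!\!\int_1^\infty
\frac{2XY-X-Y}{(XY+X+Y)^4}\,\dd X\,\dd Y,\\
I_b&=\frac{{\cal L}}{8}\int_1^\infty\!\!\int_1^\infty
\frac{(X-1)^2\,Y}{(XY+X+Y)^4}\,\dd X\,\dd Y .
\end{align}
The $X$ integrals are elementary. With $\sigma=(2Y+1)/(Y+1)$, the remaining ones are
\begin{align}
I_a&=\frac{{\cal L}}{24}\int_{3/2}^2
\Big(-\frac12+\frac1\sigma+\frac1{\sigma^2}-\frac2{\sigma^3}\Big)\dd\sigma
=\frac{{\cal L}}{24}\Big(\ln\frac43-\frac5{18}\Big),\\
I_b&=\frac{{\cal L}}{24}\int_{3/2}^2\Big(3-\sigma-\frac2\sigma\Big)\dd\sigma
=\frac{{\cal L}}{24}\Big(\frac58-2\ln\frac43\Big).
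\end{align}
The terms $\ln(4/3)$ cancel in Eq.~(\ref{WI}), leaving
\begin{equation}
W\simeq-\Big(\frac5{32}-\frac5{36}\Big)v^2q^2{\cal L}
=-\frac5{144}\,\frac{v^2q^2}{(4\pi)^4}\,\ln\frac\Lambda q .
\end{equation}
For general $\rho$, the two loop integrals and the two factors of $k_x$ each supply a factor $\rho^{-1/2}$. This gives Eq.~(\ref{Pi2}).

\end{document}
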